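\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\S{{\mathbb S}}
\def\cqfd{\hfill$\Box$}
\newcommand{\boC}{{\mathcal C}}
\newcommand{\boT}{{\mathcal T}}
\newcommand{\boP}{{\mathcal P}}
\newcommand{\boH}{{\mathcal H}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{There is no almost periodic minimal surface with icosahedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Abstract : we prove that the point group of a non-flat, almost
periodic, embedded minimal surface in $\R^3$ preserves either a lattice
or a line. Hence no minimal surface is an icosahedral quasicrystal in
the sense of Bohr, whatever the number of its frequencies.}

\section{Introduction}

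Quasicrystals became famous because they have symmetries that no
periodic structure can have, above all those of the icosahedron.
Triply periodic minimal surfaces are the crystals of minimal surface
theory. One would like to know whether they have icosahedral relatives.
Sheng and Elser studied quasicrystalline minimal surfaces numerically
in 1994 \cite{sheng-elser}.

\medskip

Following Rosenberg, Mazet and Traizet \cite{mazet-traizet} call a
minimal surface quasi-periodic when a diverging sequence of its
translates converges back to it on compact sets. They constructed a
non-periodic example in $\R^2\times\S^1$. Examples in $\R^3$ were found
by Morabito and Traizet \cite{morabito-traizet}, and Chen and Traizet
\cite{chen-traizet} stacked doubly periodic layers in arbitrary order.
In these surfaces, the order that replaces periodicity runs along one
direction.

\medskip

The classical notion of Bohl and Bohr involves all directions, and
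convergence is uniform. For surfaces it reads as follows.
\begin{definition}
\label{def-ap}
Let $M\subset\R^3$ be a connected, complete, embedded minimal surface
with bounded curvature. We say that $M$ is almost periodic if every
sequence of translates of $M$ has a subsequence which converges
uniformly on $\R^3$, that is, for the Hausdorff distance.
\end{definition}
This covers the usual higher dimensional description of a quasicrystal,
in which $M$ is the slice of a periodic hypersurface of $\R^N$ by a
3-dimensional subspace $E$, provided the hypersurface is transverse to
the direction $E$. It also allows infinitely many independent
frequencies.

A quasicrystal need not be exactly invariant under its symmetries. The
relevant group is the following one, see \cite{mermin}.
\begin{definition}
The point group of $M$ is the group of all $R\in O(3)$ such that $R(M)$
is a uniform limit of translates of $M$.
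\end{definition}
It contains the linear part of every isometry of $\R^3$ which preserves
$M$. Our main result is a crystallographic restriction for such
surfaces.
\begin{theorem}
\label{th-main}
Let $M$ be a non-flat, almost periodic minimal surface.
\begin{enumerate}
\item The point group of $M$ is finite, and it preserves either a
lattice or a line. In particular, it does not contain the rotation group
of the icosahedron.
\item If $M$ is invariant under a rotation whose axis meets $M$, this
rotation has order $1$, $2$, $3$, $4$ or $6$.
\end{enumerate}
\end{theorem}
The obstruction is topological. It comes from the next theorem, which
applies equally to surfaces of constant mean curvature and to level
surfaces of quasi-periodic densities.
\begin{theorem}
\label{th-torus}
Let $\Sigma$ be a smooth, closed, two-sided hypersurface in
$\T=\R^N/\Z^N$ whose preimage in $\R^N$ is connected. Assume that
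$\Sigma$ is everywhere transverse to a fixed 3-dimensional subspace
$E\subset\R^N$. Then there is a space $W$ of rational linear forms on
$\R^N$, with
$$1\leq\dim W\leq 5,$$
which is invariant under the linear part of every affine automorphism of
$\T$ preserving $\Sigma$.
\end{theorem}
Thus a connected quasi-periodic surface always singles out a few of its
frequencies, of rank at most five. Icosahedral symmetry needs rank six.

\medskip

Here is the idea of the proof. We replace $E$ by a nearby rational
subspace. Then $\Sigma$ becomes a surface bundle over a torus, so its
monodromy group is abelian. The Nielsen--Thurston theory cuts $\Sigma$
into pieces, and these do not depend on the rational subspace. When the
slice is moved transversally, each piece is simply translated, except
possibly for one direction of motion in which it is stirred by a
pseudo-Anosov map. Two pieces cannot pass through each other. This forces
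them to have frequencies in common, and $W$ is extracted from these by
linear algebra.

\medskip

The closest earlier work is that of Kalugin and Levitov
\cite{kalugin-levitov, levitov} on quasicrystals made of points which
move continuously with the slice; see also Elser \cite{elser}. The idea
that disjointness in $\T$ restricts the symmetry is theirs. For a
surface, the objects which must avoid each other are not given in
advance, and have to be found from the monodromy. Passing to a nearby
rational direction is a device from Novikov's problem \cite{zorich}. Our
decomposition is an analogue of the JSJ decomposition; its uniqueness in
a closely related setting is proved in \cite{fls}.

\medskip

Three questions are left open. We do not decide whether an icosahedral
minimal surface exists in the weaker sense of \cite{mazet-traizet};
theorem \ref{th-main} says that it cannot be almost periodic. We do not
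treat rotation axes which miss $M$. Finally, section
\ref{section-screw} shows that screw axes of every order occur for
smooth surfaces, so that topology cannot remove the words ``or a line'',
but we do not try to make these examples minimal.

\section{Preliminaries}

\subsection{Abelian groups of mapping classes}
We use the structure theorem of Birman, Lubotzky and McCarthy
\cite{blm}, in the form given by Ivanov \cite{ivanov}.
\begin{theorem}
\label{th-blm}
Let $S$ be a closed oriented surface of genus at least $2$, and consider
a homomorphism from a group $A\simeq\Z^m$ to its mapping class group.
There exist a subgroup $A_0\subset A$ of finite index and a possibly
empty family $\boC$ of disjoint, essential, pairwise non-isotopic simple
closed curves with the following properties.
\begin{enumerate}
\item Up to isotopy, $A_0$ preserves each curve of $\boC$ and each of
its sides.
\item On each component of $S\setminus\boC$, seen as a punctured
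surface, the image of $A_0$ is trivial or is generated by a
pseudo-Anosov class.
\item If this image is trivial on both sides of a curve of $\boC$, then
some element of $A_0$ twists non-trivially along this curve.
\end{enumerate}
\end{theorem}

\subsection{Hyperbolic manifolds}
The mapping torus of a pseudo-Anosov class is a hyperbolic 3-manifold of
finite volume \cite{thurston}.

Let $H$ be the fundamental group of an orientable hyperbolic surface or
3-manifold of finite volume. Its subgroups of finite index have trivial
center and are not solvable. Two distinct maximal peripheral subgroups of
$H$ have trivial intersection.

In dimension 3 we need one more fact.
\begin{lemma}
\label{lem-nosplit}
Let $Y$ be an orientable hyperbolic 3-manifold of finite volume. If
$\pi_1(Y)$ acts on a tree without inversions and with abelian edge
stabilizers, it fixes a vertex.
\end{lemma}
Proof : otherwise the compact core of $Y$ contains an essential surface
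whose fundamental group fixes an edge \cite{shalen}. This surface would
be a sphere, a disk, an annulus or a torus, and there is no essential
one.
\cqfd

\subsection{Two elementary tools}
The Poincar\'e--Miranda theorem states that a continuous map from a box
in $\R^n$ to $\R^n$ vanishes somewhere if, for each $i$, its $i$th
component has opposite signs on the two faces orthogonal to the $i$th
axis. In particular, a continuous map at bounded distance from a
surjective linear map has a zero.
\begin{lemma}
\label{lem-linear}
Consider a non-empty family of subspaces of dimension $d$ or $d+1$, any
two of which meet in dimension at least $d$. Either their intersection
has dimension at least $d$, or their sum has dimension at most $d+2$.
\end{lemma}
Proof : a member of dimension $d$ is contained in all the others. So we
may assume that all members have dimension $d+1$, and that two of them,
$V_1$ and $V_2$, are distinct. Let $U=V_1\cap V_2$ and $X=V_1+V_2$. A
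member which does not contain $U$ is spanned by its intersections with
$V_1$ and $V_2$, so it lies in $X$. Suppose that $V_3$ does not contain
$U$ and that $V_4$ does not lie in $X$. Then $V_3\subset X$ and
$V_4\cap X=U$, so $V_3\cap V_4\subset V_3\cap U$ has dimension less than
$d$. This is impossible. Hence all members contain $U$, or all lie in
$X$.
\cqfd

\section{The pieces of the hypersurface}
\label{section-pieces}
In sections \ref{section-pieces} to \ref{section-W}, $\Sigma$ is as in
theorem \ref{th-torus}. We set $m=N-3$ and $G=\pi_1(\Sigma)$, and we let
$h:G\to\Z^N$ be induced by the inclusion. The {\em span} of a subgroup of
$G$ is the subspace of $\R^N$ spanned by its image under $h$. For a
rational subspace $L\subset\R^N$, we write $L^\perp$ for the space of
rational linear forms which vanish on $L$.

\subsection{A surface bundle over a torus}
Transversality is an open condition, so $\Sigma$ is transverse to every
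rational 3-dimensional subspace $E'$ close to $E$. Fix any rational $E'$
transverse to $\Sigma$. We identify $\R^N/E'$ with $\R^m$, and we let
$A\subset\R^m$ be the image of $\Z^N$. The projection
$\Sigma\to\R^m/A$ is a submersion, hence a fiber bundle. Its fiber $S$ is
a closed, two-sided surface in a 3-torus.

The preimage of $\Sigma$ in $\R^N$ is a bundle over $\R^m$, whose fiber
is the preimage of $S$ in an affine 3-space. This fiber is therefore
connected. So $S$ is connected and $\pi_1(S)$ maps onto $\Z^3$. In
particular $S$ has genus at least $2$. The monodromy preserves the
orientation of $S$ because $\Sigma$ is two-sided.

\subsection{Cutting the bundle}
Apply theorem \ref{th-blm} to the monodromy. Let $\T_0$ and
$\Sigma_0\subset\T_0$ be the finite covers which correspond to $A_0$, and
let $G_0=\pi_1(\Sigma_0)\subset G$.

Give each fiber of $\Sigma_0$ the hyperbolic metric in its conformal
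class. The geodesic representatives of the curves of $\boC$ depend
continuously on the fiber, and sweep out disjoint hypersurfaces in
$\Sigma_0$. The components of the complement will be called the
{\em pieces}. They are pairwise disjoint subsets of $\T_0$. A piece $P$
is a bundle over $\R^m/A_0$ whose fiber $S_P$ is a component of
$S\setminus\boC$, so it is aspherical.

Since $\pi_1(S_P)$ has trivial center, the group $G_P=\pi_1(P)$ is
determined by the monodromy on $S_P$. We get $G_P=H_P\times Z_P$, where
$Z_P$ is the center of $G_P$, and there are two types of pieces :
\begin{itemize}
\item the {\em trivial type}, with $H_P=\pi_1(S_P)$ and
$Z_P\simeq\Z^m$;
\item the {\em pseudo-Anosov type}, where $H_P$ is the fundamental group
of a hyperbolic mapping torus and $Z_P\simeq\Z^{m-1}$.
\end{itemize}
In both cases $G_P$ maps onto $A_0$, and $Z_P$ maps injectively to $A_0$.
Let $L_P$ be the span of $G_P$ and $C_P$ the span of $Z_P$. We have
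\begin{equation}
\label{eq-transverse}
L_P+E'=\R^N,\qquad C_P\cap E'=0 .
\end{equation}
We attach to $P$ the two spaces of rational forms
$$K_P=L_P^\perp\quad\subset\quad V_P=C_P^\perp .$$
They satisfy $\dim K_P\leq 3$ and $\dim V_P\in\{3,4\}$. Geometrically, a
lift of $P$ meets a slice in a set which is unbounded in $3-\dim K_P$
independent directions.

\medskip

Let $\boT$ be the Bass--Serre tree of this decomposition \cite{serre}.
The group $G_0$ acts on it without inversions. The stabilizer
$G_v=H_v\times Z_v$ of a vertex $v$ is conjugate to some $G_P$. The
stabilizer of an edge at $v$ is the product of $Z_v$ with a maximal
peripheral subgroup of $H_v$. It is isomorphic to $\Z^{m+1}$ and maps
onto $A_0$.
\begin{lemma}
\label{lem-segments}
The pointwise stabilizer of a segment of two edges in $\boT$ is abelian
of rank at most $m$. That of a segment of three edges has rank at most
$m-1$.
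\end{lemma}
Proof : two distinct edges at $v$ correspond to distinct maximal
peripheral subgroups of $H_v$, so their common stabilizer is $Z_v$. A
segment of three edges with interior vertices $v$ and $w$ thus has
stabilizer $Z_v\cap Z_w$. If $v$ or $w$ has pseudo-Anosov type, we are
done. Otherwise $Z_v$ and $Z_w$ are two sections of the projection from
the group of the edge $vw$ onto $A_0$. Their difference is the
homomorphism $A_0\to\Z$ which measures the twist along the corresponding
curve. It is non-zero by item 3 of theorem \ref{th-blm}.
\cqfd

\subsection{The pieces do not depend on the fibration}
Two subgroups of $G$ are commensurable if their intersection has finite
index in both. The groups of two distinct vertices of $\boT$ are not
commensurable, since their intersection is abelian.
\begin{proposition}
\label{prop-canonical}
Let $\boT$ and $\boT'$ be obtained from two rational subspaces transverse
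to $\Sigma$. There is a unique bijection $v\mapsto v'$ between their
vertices such that $G_v$ and $G'_{v'}$ are commensurable. It is an
isomorphism of trees, and corresponding edges have commensurable groups.
The set of pairs $(K_P,V_P)$ is the same for both decompositions.
\end{proposition}
Proof : let $v$ be a vertex of $\boT$. Choose subgroups of finite index
$H\subset H_v$ and $Z\subset Z_v$ which lie in $G_0'$, so that
$H\times Z$ acts on $\boT'$. We claim that $H\times Z$ fixes a vertex.

Assume that $v$ has pseudo-Anosov type. By lemma \ref{lem-nosplit}, $H$
fixes a vertex of $\boT'$. This vertex is unique, because $H$ is not
abelian. So it is also fixed by $Z$.

Assume that $v$ has trivial type. If some $z\in Z$ had no fixed point,
$H$ would act by translations on the axis of $z$. The commutator subgroup
of $H$ would then fix an edge, and $H$ would be solvable. So each element
of $Z$ has a fixed point. Since $Z\simeq\Z^m$, the set of its common
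fixed points is a non-empty subtree, which is invariant under $H$. By
lemma \ref{lem-segments} this subtree contains no segment of three edges.
It is bounded, so $H$ fixes one of its vertices. This proves the claim.

Thus a subgroup of finite index of $G_v$ lies in some $G'_{v'}$. In the
same way, a subgroup of finite index of $G'_{v'}$ lies in some $G_w$. Then
$G_v\cap G_w$ is not abelian, so $w=v$, and $G_v$ is commensurable with
$G'_{v'}$. This gives the bijection.

By lemma \ref{lem-segments}, two distinct vertices are adjacent exactly
when the intersection of their groups contains $\Z^{m+1}$, and this
intersection is then the group of the edge. This property only depends on
the commensurability classes. Finally, commensurable subgroups have the
same span, and the center of any subgroup of finite index in $G_v$ has
finite index in $Z_v$. So the pair $(K,V)$ is the same at $v$ and at
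$v'$.
\cqfd

\medskip

An affine automorphism of $\T$ which preserves $\Sigma$ carries the
decomposition obtained from $E'$ to a decomposition obtained from the
image of $E'$. By proposition \ref{prop-canonical}, its linear part
permutes the pairs $(K_P,V_P)$.

\section{Two pieces cannot cross}
We fix one decomposition. The next two propositions are the only places
where we use that $\Sigma$ is embedded in $\T$ to compare two pieces.

\subsection{Pieces which extend in two or three directions}
\begin{proposition}
\label{prop-wide}
Let $P$ and $P'$ be two pieces with $\dim K_P\leq 1$ and
$\dim K_{P'}\leq 1$. Then
$$\dim(V_P\cap V_{P'})\geq 3\qquad\mbox{or}\qquad K_P=K_{P'}\neq 0 .$$
\end{proposition}
Proof : we may assume that $P\neq P'$. Take $g\in G_P$ and
$g'\in G_{P'}$. Since $P$ is aspherical and $g$ commutes with $Z_P$, there
is a continuous map from a torus to $P$ whose image in $\pi_1$ is
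generated by $Z_P$ and $g$. It lifts to a map $f:\R^a\to\R^N$ at bounded
distance from a linear map with image $C_P+\R h(g)$. Define
$f':\R^{a'}\to\R^N$ in the same way from $P'$ and $g'$. The pieces are
disjoint in $\T_0$, so $f(x)-f'(x')$ never vanishes. By the
Poincar\'e--Miranda theorem,
\begin{equation}
\label{eq-nocross}
C_P+C_{P'}+\R h(g)+\R h(g')\neq\R^N .
\end{equation}

Let $X=\R^N/(C_P+C_{P'})$. Its dimension is $d=\dim(V_P\cap V_{P'})$.
Assume that $d\leq 2$. By (\ref{eq-nocross}), the images of $h(g)$ and
$h(g')$ never span $X$, and in particular $d\neq 0$. If $d=1$, the images
of $L_P$ and $L_{P'}$ in $X$ are both zero. If $d=2$, these images are
non-zero, because $L_P$ and $L_{P'}$ have codimension at most one; so they
are the same line. In both cases $L_P$ and $L_{P'}$ lie in a common
hyperplane of $\R^N$. They are then equal to it, and $K_P=K_{P'}\neq 0$.
\cqfd

\subsection{Pieces which extend in one direction}
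Such a piece looks like a rod in each slice. If it has pseudo-Anosov
type, the tori of the previous proof are one dimension too small. We
use non-compact families of curves instead.
\begin{proposition}
\label{prop-rods}
If $\dim K_P=\dim K_{P'}=2$, then $K_P\cap K_{P'}\neq 0$.
\end{proposition}
Proof : assume that $K_P\cap K_{P'}=0$. Then $P\neq P'$ and
$L_P+L_{P'}=\R^N$. By (\ref{eq-transverse}), $L_P\cap E'$ is a line. It is
spanned by $h(G_P)\cap E'=h(\pi_1(S_P))$. So $S_P$ contains a loop whose
class $e\in E'$ is non-zero, and $L_P\cap E'=\R e$.

The bundle $P\to\R^m/A_0$ becomes trivial when pulled back to $\R^m$. We
can therefore transport this loop continuously to the fiber above each
$\theta\in\R^m$. Lifting to $\R^N$, we obtain a continuous map
$f:\R\times\R^m\to\R^N$, with values in the preimage of $P$, such that
$$f(s+1,\theta)=f(s,\theta)+e,\qquad f(s,\theta)=\theta \pmod{E'} .$$
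A component of the preimage of $P$ is contained in the union of the
translates of a bounded set by $h(G_P)$. So $f$ stays at bounded distance
from $L_P$. Let $\sigma:\R^m\to L_P$ be a linear section of the
projection. Then $f(s,\theta)-\sigma(\theta)$ lies in $E'$ and stays at
bounded distance from $L_P$, hence from the line $\R e$. Define $e'$,
$f'$ and $\sigma'$ in the same way from $P'$.

Write $E'=D\oplus D_1$ with $D=\R e+\R e'$. Since $L_P+L_{P'}=\R^N$, we
have $E'=D+(\sigma-\sigma')(\R^m)$. Choose a subspace
$\Theta\subset\R^m$ which the $D_1$-component of $\sigma-\sigma'$ maps
isomorphically onto $D_1$, and identify $\Theta$ with $D_1$ in this way.
Consider
$$u(s,s',\theta)=f(s,\theta)-f'(s',\theta)\in E',\qquad\theta\in\Theta .$$
If $e$ and $e'$ are parallel, we set $s'=0$. In either case $u$ is a
continuous map between spaces of dimension three.

The $D_1$-component of $u$ is $\theta+O(1)$, uniformly in all the
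variables. Fix a cube in $\Theta$ so large that this component satisfies
the sign conditions of the Poincar\'e--Miranda theorem. For $\theta$ in
this cube, periodicity in $s$ and $s'$ shows that the $D$-component of
$u$ is $se-s'e'+O(1)$. So the remaining sign conditions hold on a large
enough box, and $u$ has a zero. Hence $P$ meets $P'$, a contradiction.
\cqfd

\section{The invariant subspace}
\label{section-W}
Proof of theorem \ref{th-torus} : let $k$ be the smallest dimension of the
spaces $K_P$, and let $\boP$ be the set of pieces with $\dim K_P=k$. In
each case below, $W$ is defined from the set of pairs $(K_P,V_P)$ alone.
It is therefore invariant, by proposition \ref{prop-canonical}.
Intersections and sums are taken over $P\in\boP$.

\medskip

{\em Case $k=0$.} By proposition \ref{prop-wide}, lemma \ref{lem-linear}
applies to the spaces $V_P$ with $d=3$. We take $W=\bigcap V_P$ if this
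space has dimension at least $3$. Otherwise we take $W=\sum V_P$, which
has dimension at most $5$.

\medskip

{\em Case $k=1$.} If $\sum K_P$ has dimension at most $5$, we take it as
$W$. Otherwise we take $W=\bigcap V_P$, and we must show that this space
is not zero.

Choose six pieces of $\boP$ whose lines $K_1,\cdots,K_6$ are independent,
and let $V_1,\cdots,V_6$ be the corresponding spaces. By proposition
\ref{prop-wide}, any two of the $V_i$ meet in dimension at least $3$.
Their sum has dimension at least $6$. By lemma \ref{lem-linear}, their
intersection $U$ has dimension at least $3$. Five of the $V_i$ cannot all
be equal, since their sum has dimension at least $5$. So $\dim U=3$, and
$U$ is already the intersection of any five of them.

Now let $P\in\boP$. We can replace one of the lines $K_i$ by $K_P$ and
keep six independent lines. The six new spaces $V$ have a common subspace
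of dimension $3$, which must be $U$. Hence $U\subset V_P$ for all
$P\in\boP$, and $W=U$.

\medskip

{\em Case $k=2$.} By proposition \ref{prop-rods}, lemma \ref{lem-linear}
applies to the planes $K_P$ with $d=1$. We take $W=\bigcap K_P$ if this
space is not zero. Otherwise we take $W=\sum K_P$, which has dimension at
most $3$.

\medskip

{\em Case $k=3$.} Every $L_P$ has dimension $m$. The group of an edge of
$\boT$ maps onto $A_0$, so its span has dimension at least $m$. This span
is then equal to the spans of the two adjacent vertex groups. Since
$\boT$ is connected, all the $K_P$ are equal, and we take this space as
$W$.
\cqfd

\section{Almost periodic minimal surfaces}
In this section $M$ is as in theorem \ref{th-main}. For almost periodic
functions we refer to \cite{besicovitch}.

\subsection{An almost periodic defining function}
By Meeks and Rosenberg \cite{meeks-rosenberg}, a connected, complete,
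embedded minimal surface with bounded curvature in $\R^3$ is proper and
has an embedded tubular neighborhood of constant radius. Call this radius
$3r$. The complement of $M$ has two components. Let $\delta$ be the signed
distance to $M$ and let $F=\chi(\delta)$. Here $\chi$ is smooth, odd and
non-decreasing, with $\chi(t)=t$ for $|t|\leq r$ and $\chi$ constant for
$t\geq 2r$. The function $F$ is bounded, and so are its first and second
derivatives.
\begin{lemma}
\label{lem-F}
The function $F$ is almost periodic in the sense of Bohr. The point group
of $M$ is finite. For each $R$ in this group, one of the two functions
$\pm F\circ R^{-1}$ is a uniform limit of translates of $F$.
\end{lemma}
Proof : let $F_1$ and $F_2$ be obtained from $F$ by composition with
isometries, and assume that $\big||F_1|-|F_2|\big|\leq\varepsilon<r/3$.
The sets $\{F_1>2\varepsilon\}$ and $\{F_1<-2\varepsilon\}$ are connected,
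and $F_2$ does not vanish on them. Outside these sets,
$|F_2|\leq 3\varepsilon$. Since $F_2$ takes both values $\pm r$, its signs
on the two sets are opposite. Hence $|F_1-F_2|\leq 5\varepsilon$
everywhere, or $|F_1+F_2|\leq 5\varepsilon$ everywhere.

Now $|F|$ is a Lipschitz function of the distance to $M$. So definition
\ref{def-ap} implies that every sequence of translates of $F$ has a
uniformly convergent subsequence. This is Bochner's characterization of
almost periodic functions. The statement about $R$ follows in the same
way.

Let $a(\xi)$, $\xi\in\R^3$, be the Fourier coefficients of $F$. Its
frequencies span $\R^3$ : otherwise $M$ would be a cylinder, hence flat.
For $c>0$ small enough, the set $\{\xi: |a(\xi)|\geq c\}$ spans $\R^3$. It
is finite by Bessel's inequality. It is invariant under the point group,
because $|a(R\xi)|=|a(\xi)|$. So this group is finite.
\cqfd

\subsection{Reduction to finitely many frequencies}
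Let $\boH$ be the compact group dual to the subgroup of $\R^3$ generated
by the frequencies of $F$. The natural image of $\R^3$ is dense in $\boH$,
and $F$ extends continuously to $\boH$. The point group acts on $\boH$ by
automorphisms.

Let $\Gamma$ be the group of affine maps $\gamma$ of $\boH$ whose linear
part is in the point group and which satisfy
$F\circ\gamma=\epsilon(\gamma)F$ with $\epsilon(\gamma)=\pm1$. By lemma
\ref{lem-F}, $\Gamma$ maps onto the point group. No non-trivial
translation of $\boH$ preserves $F$, so the kernel has order at most two.
Thus $\Gamma$ is finite.

\medskip

We can approximate $F$ uniformly by real trigonometric polynomials whose
frequencies are among those of $F$. After convolution with a fixed narrow
smooth kernel, the gradients are close too, because $\nabla F$ is
uniformly continuous. Averaging over $\Gamma$ with the signs
$\epsilon(\gamma)$, we get a trigonometric polynomial $f$ such that
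$$|f-F|\leq r/2,\qquad|\nabla f-\nabla F|\leq 1/2,\qquad
f\circ\gamma=\epsilon(\gamma)f\quad(\gamma\in\Gamma).$$
Let $\Phi\subset\R^3$ be a finitely generated subgroup which contains the
frequencies of $f$, spans $\R^3$, is invariant under the point group, and
is generated by frequencies of $F$. Its dual is a torus $\T=\R^N/\Z^N$,
which is a quotient of $\boH$. The map $\R^3\to\T$ has dense image and
lifts to a linear injection $\R^3\to\R^N$. We call its image $E$.

Restriction to $E$ identifies the rational linear forms on $\R^N$ with the
elements of $\Q\Phi\subset\R^3$. The group $\Gamma$ acts on $\T$ by affine
automorphisms, and its action on $\Q\Phi$ is that of the point group. We
see $f$ as a function on $\T$ and set $\Sigma=f^{-1}(0)$.
\begin{proposition}
\label{prop-reduction}
The set $\Sigma$ is invariant under $\Gamma$ and satisfies the hypotheses
of theorem \ref{th-torus}.
\end{proposition}
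Proof : at a point of $\R^3$ where $|f|<r/2$, we have $|F|<r$, so
$|\nabla F|=1$ and $|\nabla f|\geq 1/2$. By density, the derivative of $f$
along $E$ does not vanish on $\Sigma$. So $\Sigma$ is a smooth two-sided
hypersurface, transverse to $E$. Its invariance is clear.

On each normal segment $\{|\delta|\leq r\}$ of $M$, the function $f$ is
strictly monotone and changes sign. It has no zero outside these segments.
So the zero set of $f$ in $\R^3$ is a normal graph over $M$, and it is
connected.

By transversality, each constant vector field on $\R^N/E$ lifts to a
vector field tangent to $\Sigma$. This lift is complete because $\Sigma$
is compact. Using the flows of these fields, any point of the preimage of
$\Sigma$ in $\R^N$ can be joined, inside this preimage, to a point of
$E$. Hence the preimage is connected.
\cqfd

\subsection{Icosahedral symmetry}
Proof of item 1 of theorem \ref{th-main} : by proposition
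\ref{prop-reduction} and theorem \ref{th-torus}, the point group preserves
a $\Q$-vector space $W\subset\R^3$ with $1\leq\dim_\Q W\leq 5$.

Assume that the point group contains the icosahedral rotation group $I$.
The twelve rotations of angle $\pm2\pi/5$ form a conjugacy class of $I$,
and each has trace $(1+\sqrt5)/2$. By Schur's lemma, their sum is the
scalar $2(1+\sqrt5)$. So $W$ is a vector space over $\Q(\sqrt5)$. Since
$I$ is irreducible, $W$ spans $\R^3$ over $\R$, and its dimension over
$\Q(\sqrt 5)$ is at least $3$. Thus $\dim_\Q W\geq 6$, a contradiction.

A finite subgroup of $O(3)$ which does not contain a conjugate of $I$
either preserves a line or is contained in the symmetry group of a cube.
In the second case it preserves a lattice.
\cqfd

\subsection{Rotation axes}
Proof of item 2 of theorem \ref{th-main} : let $\rho$ be the rotation. Its
order $n$ is finite, and we may assume that $n\geq 3$. Put the origin at a
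point where the axis meets $M$. The axis is normal to $M$ there, so
$F\circ\rho=F$ and $\rho\in\Gamma$. The normal segment at the origin lies
on the axis and contains a zero of $f$. So $\rho$ fixes a point of
$\Sigma$, and induces an automorphism of finite order of $G=\pi_1(\Sigma)$.

By proposition \ref{prop-canonical}, this automorphism acts on $\boT$, so
it preserves a vertex or an edge. In the first case let $X$ be the space
$V$ of this vertex. In the second case let $X=L^\perp$, where $L$ is the
span of the group of this edge. In both cases $X\subset\Q\Phi$ is
invariant under $\rho$.

For a vertex we have $C\cap E'=0$, where $C$ is the span of the center.
For an edge we have $L+E'=\R^N$. By proposition \ref{prop-canonical},
these relations hold for all rational $E'$ close to $E$. They then hold
for $E$ itself : since $C$ and $L$ are rational, a failure at $E$ would
give a failure at rational subspaces arbitrarily close to $E$.

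Consequently, in the first case $X$ spans $\R^3$ and $\dim_\Q X\leq 4$. In
the second case $\dim_\Q X\in\{2,3\}$ and a basis of $X$ is linearly
independent over $\R$. Write $X=X_0\oplus X_1$, where $X_0$ is the part
fixed by $\rho$ and $X_1$ is the part orthogonal to the axis. In both cases
$1\leq\dim_\Q X_1\leq 3$. But $X_1$ is a vector space over
$\Q(e^{2\pi i/n})$. So this field has degree at most $3$, and
$n\in\{3,4,6\}$.
\cqfd

\section{Screw axes}
\label{section-screw}
The last example shows that the second alternative in theorem
\ref{th-main} cannot be excluded by topology. It is a smooth model of the
twist grain boundary phases of liquid crystals
\cite{renn-lubensky, kamien-lubensky}.

Fix $n\geq 3$. Let $\beta$ be a smooth even function which vanishes
outside $(-1,1)$, with $\beta'<0$ on $(0,1)$. Set
$$f(x)=\sum_{j\in\Z}\beta(x_3-j)\cos\theta_j,\qquad
\theta_j=x_1\cos\frac{2\pi j}{n}+x_2\sin\frac{2\pi j}{n}.$$
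This function is the restriction of a smooth function on a torus. It is
invariant under the rotation of angle $2\pi/n$ about the $x_3$-axis
followed by the unit vertical translation.

In the slab $j\leq x_3\leq j+1$, only two terms are present. On the plane
$x_3=j$, the function $f=\beta(0)\cos\theta_j$ has no singular zero. At a
singular zero inside the slab, we would have
$\sin\theta_j=\sin\theta_{j+1}=0$. Then $f=0$ forces $x_3=j+1/2$, where
$\partial f/\partial x_3=\pm 2\beta'(1/2)\neq 0$. This computation is
unchanged if constants are added to the $\theta_j$. So the zero set in the
torus is transverse to the slices.

Inside each slab, the surface $f=0$ consists of graphs over the cells of a
checkerboard, joined along vertical segments, as in Scherk's doubly
periodic surface. It is connected, and consecutive slabs are joined along
horizontal lines. We obtain a connected, smooth, quasi-periodic surface
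whose point group contains a rotation of order $n$.

\end{document}
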